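\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\StabAut}{\operatorname{Aut}^{(\infty)}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Iterated wreath products and subshifts]{Iterated wreath products and the automorphism group of a subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate which iterated wreath products act faithfully by automorphisms on a one-dimensional subshift.
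The main tools are two estimates for commuting automorphisms, valid in every subshift: one bounds the range of their product and the other bounds the rank of the group they generate.
We prove that if $A$ and $B$ are non-trivial groups and $G$ is finitely generated and not virtually cyclic, then $A\wr(B\wr G)$ embeds in the automorphism group of no subshift.
This excludes $\Z_2\wr(\Z_2\wr\Z^2)$, $\Z_2\wr(\Z_2\wr(\Z_2\wr\Z))$ and $\Z\wr(\Z\wr(\Z\wr\Z))$, and it shows that Salo's embedding of $\Z_2\wr(\Z_2\wr\Z)$ in the automorphism group of a full shift is optimal both in the number of factors and in the acting group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite alphabet and let $T$ be the shift map on $\cA^\Z$.
A \emph{subshift} is a non-empty closed set $X\subseteq\cA^\Z$ with $T(X)=X$.
Its \emph{automorphisms} are the homeomorphisms of $X$ commuting with $T$, and they form a countable group $\Aut(X)$.
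For the \emph{full shift} $X=\cA^\Z$, this is the group of reversible cellular automata.

The problem of deciding which groups embed in $\Aut(X)$ goes back to Hedlund \cite{Hedlund}, who found every finite group inside the automorphism group of a full shift.
Boyle, Lind and Rudolph \cite{BLR} added the countable free and free abelian groups, and Kim and Roush \cite{KR} the right-angled Artin groups.
In the other direction, the automorphism group of a full shift is residually finite and its finitely generated subgroups have solvable word problem \cite{BLR}; quantitative versions of these obstructions are developed in \cite{SaloWord}.
Further restrictions hold for subshifts of low complexity or zero entropy, by work of Cyr and Kra \cite{CK}, Donoso, Durand, Maass and Petite \cite{DDMP}, and Cyr, Franks, Kra and Petite \cite{CFKP}.
All of these obstructions need a hypothesis on $X$.

Restricted wreath products are a natural test case.
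By a theorem of Gruenberg \cite{Gruenberg}, a group of the form
\begin{equation}\label{eq:iterated}
    A_1\wr\bigl(A_2\wr(\cdots\wr A_k)\bigr)
\end{equation}
with finitely generated abelian factors is residually finite.
It is also solvable, and its word problem can be solved in polynomial time.
Salo \cite{SaloGraph} showed that $A\wr H$ embeds in the automorphism group of a full shift when $A$ is finite abelian and $H$ is a free or free abelian group of finite rank.
In \cite{SaloWreath} he allowed infinite $A$ and reached three factors, obtaining $\Z\wr\Z$, $\Z_2\wr(\Z_2\wr\Z)$ and $\Z\wr(\Z_2\wr\Z)$, where $\Z_2=\Z/2\Z$.
Higher iterated wreath products were left open.
Can one add a fourth factor, or replace the last factor $\Z$ by a larger group?
We show that neither is possible, even when the subshift can be chosen freely.

\begin{theorem}\label{theo:main}
Let $A$ and $B$ be non-trivial groups and let $G$ be a finitely generated group that is not virtually cyclic.
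Then $A\wr(B\wr G)$ does not embed in $\Aut(X)$ for any subshift $X$.
\end{theorem}

No assumption is made on the entropy, the recurrence or the periodic points of $X$.
The theorem applies to $\Z_2\wr(\Z_2\wr\Z^2)$, to the torsion-free group $\Z\wr(\Z\wr\Z^2)$, and to every group \eqref{eq:iterated} with $k\geq4$ non-trivial factors and $A_k$ infinite.
The hypothesis on $G$ is sharp, and together with Salo's construction we obtain the following characterization.

\begin{theorem}\label{theo:iff}
Let $A$ be a non-trivial finitely generated abelian group, $B$ a non-trivial finite abelian group and $G$ a finitely generated group.
The following are equivalent.
\begin{enumerate}
    \item $A\wr(B\wr G)$ embeds in the automorphism group of some full shift.
    \item $A\wr(B\wr G)$ embeds in the automorphism group of some subshift.
    \item $G$ is virtually cyclic.
\end{enumerate}
\end{theorem}

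Theorems \ref{theo:main} and \ref{theo:iff} are proved in Section \ref{sec:wreath}.
Among the groups \eqref{eq:iterated} with non-trivial finitely generated abelian factors and $A_k$ infinite, we leave one family undecided, that of $\Z\wr(\Z\wr\Z)$; see Remark \ref{rem:open}.
\medskip

As in \cite{CFKP}, we measure an automorphism $g$ by its \emph{range} $\|g\|$, here the least radius that suffices to write both $g$ and $g^{-1}$ as sliding block codes.
The range of a product of $n$ automorphisms can grow linearly with $n$.
In Section \ref{sec:range} we show that there is square root cancellation when the factors commute.

\begin{theorem}\label{theo:range}
There is a constant $C$, depending only on $|\cA|$, with the following property.
If $h_1,\dots,h_n$ are commuting automorphisms of a subshift $X\subseteq\cA^\Z$, all of range at most $\beta$, then there are signs $\varepsilon_j\in\{-1,1\}$ such that
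\begin{equation*}
    \|h_1^{\varepsilon_1}\cdots h_n^{\varepsilon_n}\|\leq C\beta^{3/2}\sqrt n.
\end{equation*}
\end{theorem}

A refinement of this estimate implies that, in any faithful action of $B\wr G$, the number of elements of range at most $R$ is not bounded by an exponential function of $R$.
Conjugating an element of $A$ by these elements gives many commuting automorphisms of small range.
The last ingredient, proved in Section \ref{sec:rank}, says that there is no room for them.
We call a family of non-trivial elements of a group \emph{independent} if they commute and generate the direct sum of their cyclic groups.

\begin{theorem}\label{theo:rank}
Let $a_1,\dots,a_N$ be independent automorphisms of a subshift $X\subseteq\cA^\Z$, all of range at most $R$.
Assume either that all of them have infinite order, in which case we set $e=2$, or that all of them have the same prime order $p$, in which case we set $e=p-1$.
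Then
\begin{equation*}
    N\leq\bigl(2|\cA|^{2R+2}\bigr)^{e}.
\end{equation*}
\end{theorem}

\section{Background}\label{sec:background}

\subsection{Symbolic dynamics}

Throughout the paper, $X\subseteq\cA^\Z$ is a subshift and $T(x)_i=x_{i+1}$.
By the Curtis--Hedlund--Lyndon Theorem \cite{Hedlund}, for each $g\in\Aut(X)$ there is an integer $r\geq0$ such that, for $x\in X$, the word $x_{[-r,r]}$ determines the symbols $g(x)_0$ and $g^{-1}(x)_0$.
The range $\|g\|$ is the least such $r$.
Since $g$ commutes with $T$, one and the same rule computes $g(x)_i$ from $x_{[i-r,i+r]}$ for every $i\in\Z$.
It follows that
\begin{equation*}
    \|g^{-1}\|=\|g\|\qquad\text{and}\qquad\|gh\|\leq\|g\|+\|h\|,
\end{equation*}
and that only finitely many automorphisms have a given range.
For a subgroup $H\leq\Aut(X)$ we write
\begin{equation*}
    \nu_H(R)=|\{h\in H:\|h\|\leq R\}|.
\end{equation*}

The \emph{stabilized automorphism group} $\StabAut(X)$, introduced by Hartman, Kra and Schmieding \cite{HKS}, consists of the homeomorphisms of $X$ that commute with $T^n$ for some $n\geq1$.

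\subsection{Algebraic background}

For groups $A$ and $H$, the \emph{wreath product} $A\wr H$ is the semidirect product $(\bigoplus_H A)\rtimes H$, where $H$ permutes the summands by left multiplication.
We identify $A$ with the summand indexed by the identity.
If $a\in A$ is non-trivial, then the family $(hah^{-1})_{h\in H}$ is independent.
If $A_0\leq A$ and $H_0\leq H$, then $A_0$ and $H_0$ generate a copy of $A_0\wr H_0$.
If $H_0$ has finite index $k$ in $H$, then $(\bigoplus_H A)\rtimes H_0$ has index $k$ in $A\wr H$ and is isomorphic to $A^k\wr H_0$.

Finite groups count as virtually cyclic.
Wilkie and van den Dries \cite{WvdD} proved that a finitely generated group is virtually cyclic as soon as, for some $k\geq1$, the sphere of radius $k$ in its Cayley graph has at most $k$ elements.
Summing over spheres gives the form that we need.

\begin{lemma}[\cite{WvdD}]\label{lem:growth}
Let $G$ be a finitely generated group that is not virtually cyclic.
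In the Cayley graph of $G$ with respect to a finite symmetric generating set, every ball of integer radius $r$ has at least $r^2/2$ elements.
\end{lemma}

The next result is used only for the positive part of Theorem \ref{theo:iff} and in Remark \ref{rem:open}.

\begin{theorem}[Salo \cite{SaloWreath}]\label{theo:salo}
Let $A$ be a finitely generated abelian group and $B$ a finite abelian group.
Then $A\wr(B\wr\Z)$ embeds in the automorphism group of a full shift, and so does $A\wr\Z^d$ for every $d\geq1$.
\end{theorem}

\section{The range of a product of commuting automorphisms}\label{sec:range}

The goal of this section is Proposition \ref{prop:two_scales}, which contains Theorem \ref{theo:range}.
We follow the first difference between two points while the factors are applied in random order.
The effect of each factor is determined by the few symbols near that difference, and these symbols are too few to record which factors have already been applied.
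So, on average, a step forward has the same effect as a step backward, and there is almost no drift.
Functions on the discrete cube whose gradient takes few values have been studied for other purposes by Chatterjee and Dembo \cite{CD} and by Eldan \cite{Eldan}.
The comparison of forward and backward steps is in the spirit of Lyons and Zheng \cite{LZ}.

\subsection{The first difference}

Let $P$ be the set of pairs $\xi=(x,y)$ of distinct points of $X$, on which $\Aut(X)$ acts by $g\xi=(g(x),g(y))$.
We define
\begin{equation*}
    \delta(\xi)=\min\{|i|:x_i\neq y_i\}
    \qquad\text{and}\qquad
    c(g,\xi)=\delta(g\xi)-\delta(\xi),
\end{equation*}
and we set $\kappa=1+20\log|\cA|$.

\begin{lemma}\label{lem:cocycle}
The function $c$ has the following properties.
\begin{enumerate}
    \item $\|g\|=\max_{\xi\in P}|c(g,\xi)|$ for every $g\in\Aut(X)$, where the maximum is $0$ if $P$ is empty.
    \item For every integer $\rho\geq1$ there is a partition of $P$ into at most $\exp(\kappa\rho)$ sets such that $c(g,\cdot)$ is constant on each of them whenever $\|g\|\leq\rho$.
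\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=(x,y)\in P$.
The points $g(x)$ and $g(y)$ agree at every $i$ with $|i|<\delta(\xi)-\|g\|$, so $c(g,\xi)\geq-\|g\|$.
The same inequality for $g^{-1}$ and $g\xi$ gives $c(g,\xi)\leq\|g\|$.
Conversely, let $r=\max_\xi|c(g,\xi)|$, which is also $\max_\xi|c(g^{-1},\xi)|$.
If $x$ and $y$ agree on $[-r,r]$, then $\delta(\xi)\geq r+1$, and hence $\delta(g^{\pm1}\xi)\geq1$.
This means that $g^{\pm1}(x)_0=g^{\pm1}(y)_0$, and Item (1) follows.

For Item (2), write $\delta=\delta(\xi)$.
Define the \emph{type} of $\xi$ as the number $\min(\delta,\rho)$ together with the four words that $x$ and $y$ display on the intervals
\begin{equation*}
    [\delta-2\rho,\delta+2\rho]\qquad\text{and}\qquad[-\delta-2\rho,-\delta+2\rho].
\end{equation*}
There are at most $(\rho+1)|\cA|^{4(4\rho+1)}\leq\exp(\kappa\rho)$ types.
Suppose that $\|g\|\leq\rho$.
By Item (1), $c(g,\xi)$ is the least integer $d$ with $-\min(\delta,\rho)\leq d\leq\rho$ such that $g(x)$ and $g(y)$ differ at $\delta+d$ or at $-\delta-d$.
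The local rule of $g$ computes the symbols at all these positions from the four words.
Therefore $c(g,\xi)$ depends only on $g$ and on the type of $\xi$.
\end{proof}

\subsection{Bernoulli measures on the cube}

For $0<t<1$, we denote by $\E_t$ the expectation with respect to a random $\omega\in\{0,1\}^n$ whose coordinates are independent and equal to $1$ with probability $t$.
We write $v_t=t(1-t)$, so that $\int_0^1v_t^{-1/2}\,dt=\pi$.
Given $F\colon\{0,1\}^n\to\R$, let $D_jF(\omega)$ be the value of $F$ when $\omega_j$ is set to $1$ minus its value when $\omega_j$ is set to $0$.
Note that $D_jF$ does not depend on $\omega_j$.
Writing $F$ as a polynomial that is affine in each variable, we obtain Russo's formula \cite{Russo}
\begin{equation}\label{eq:russo}
    F(1,\dots,1)-F(0,\dots,0)=\int_0^1\sum_{j=1}^n\E_t[D_jF]\,dt,
\end{equation}
as well as the identity
\begin{equation}\label{eq:parts}
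    \E_t[(\omega_j-t)F]=v_t\,\E_t[D_jF].
\end{equation}
We also need a standard maximal inequality.
We include the proof because the dependence on $t$ matters.

\begin{lemma}\label{lem:maximal}
Let $\cV\subseteq[-\alpha,\alpha]^n$ be a non-empty set with at most $m$ elements.
Then
\begin{equation*}
    \E_t\Bigl[\max_{w\in\cV}\Bigl|\sum_{j=1}^n w_j(\omega_j-t)\Bigr|\Bigr]\leq2\alpha\sqrt{nv_t\log(2m)}.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $\alpha=1$.
Call the expectation $E$.
If $nv_t\leq\log(2m)$, it is enough to note that $E\leq\sum_j\E_t|\omega_j-t|=2nv_t$.
Otherwise, $\lambda=\sqrt{\log(2m)/(nv_t)}$ is smaller than $1$.
Since $\exp(z)\leq1+z+z^2$ for $|z|\leq1$, we have $\E_t[\exp(\pm\lambda w_j(\omega_j-t))]\leq\exp(\lambda^2v_t)$.
Jensen's inequality and independence then give $\exp(\lambda E)\leq2m\exp(n\lambda^2v_t)$, which is the desired bound.
\end{proof}

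\subsection{The main estimate}

In the application, the factors have large range, but they fall into families that become of small range after a common conjugation.
The next statement takes advantage of this.

\begin{proposition}\label{prop:two_scales}
There is a constant $C$, depending only on $|\cA|$, with the following property.
Let $h_1,\dots,h_n\in\Aut(X)$ commute, let $I_1,\dots,I_q$ be a partition of $\{1,\dots,n\}$, and let $u_1,\dots,u_q\in\Aut(X)$.
Assume that $\beta\geq1$ and $\Delta\geq0$ are integers such that
\begin{equation*}
    \|u_k\|\leq\Delta\quad\text{and}\quad\|u_k^{-1}h_ju_k\|\leq\beta
    \qquad\text{for all $k$ and all $j\in I_k$.}
\end{equation*}
Then there are signs $\varepsilon_j\in\{-1,1\}$ for which
\begin{equation*}
    \|h_1^{\varepsilon_1}\cdots h_n^{\varepsilon_n}\|
    \leq C\Bigl(\beta\sqrt{n(\beta+\Delta)}+\Delta\sqrt{nq}\Bigr).
\end{equation*}
\end{proposition}
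\begin{proof}
We may assume that $P$ is non-empty.
For $j\in I_k$ and $\xi\in P$, set
\begin{equation*}
    \gamma_j^{\pm}(\xi)=\delta(u_k^{-1}h_j^{\pm1}\xi)-\delta(u_k^{-1}\xi).
\end{equation*}
This number can be written in two ways:
\begin{equation*}
    \gamma_j^\pm(\xi)=c(u_k^{-1}h_j^{\pm1}u_k,\,u_k^{-1}\xi)
    =c(u_k^{-1}h_j^{\pm1},\xi)-c(u_k^{-1},\xi).
\end{equation*}
The first expression and Item (1) of Lemma \ref{lem:cocycle} give $|\gamma_j^\pm|\leq\beta$.
In the second one, both $u_k^{-1}$ and $u_k^{-1}h_j^{\pm1}=(u_k^{-1}h_j^{\pm1}u_k)u_k^{-1}$ have range at most $\beta+\Delta$.
Hence, by Item (2) of that lemma, with $m=\exp(\kappa(\beta+\Delta))$,
\begin{equation}\label{eq:few}
    \text{the map $\xi\mapsto(\gamma_j^+(\xi),\gamma_j^-(\xi))_{1\leq j\leq n}$ takes at most $m$ values.}
\end{equation}
We put $\Lambda=\sqrt{n\log(2m)}$.
\medskip

\textbf{Part 1} (Choosing the signs).
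We apply Lemma \ref{lem:maximal}, with $t=1/2$ and $\alpha=2\beta$, to the set of vectors $(\gamma_j^+(\xi)-\gamma_j^-(\xi))_j$, $\xi\in P$.
Taking $\varepsilon_j=2\omega_j-1$ for a suitable $\omega$, we get $|\sum_j\varepsilon_j(\gamma_j^+(\xi)-\gamma_j^-(\xi))|\leq4\beta\Lambda$ for all $\xi\in P$.
Replacing $h_j$ by $h_j^{-1}$ preserves the hypotheses and exchanges $\gamma_j^+$ with $\gamma_j^-$.
So, after replacing each $h_j$ by $h_j^{\varepsilon_j}$, we may assume that
\begin{equation}\label{eq:balanced}
    \Bigl|\sum_{j=1}^n\bigl(\gamma_j^+(\xi)-\gamma_j^-(\xi)\bigr)\Bigr|\leq4\beta\Lambda
    \quad\text{for every $\xi\in P$,}
\end{equation}
and we have to bound $\|h_1\cdots h_n\|$.

Fix $\xi\in P$.
For $\omega\in\{0,1\}^n$, we define
\begin{equation*}
    \xi_\omega=h_1^{\omega_1}\cdots h_n^{\omega_n}\xi,\qquad
    F(\omega)=\delta(\xi_\omega),\qquad
    F_k(\omega)=\delta(u_k^{-1}\xi_\omega).
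\end{equation*}
By \eqref{eq:russo},
\begin{equation}\label{eq:split}
    c(h_1\cdots h_n,\xi)=\int_0^1\bigl(U(t)+V(t)\bigr)\,dt,
\end{equation}
where
\begin{equation*}
    U(t)=\sum_{k=1}^q\sum_{j\in I_k}\E_t[D_j(F-F_k)]
    \qquad\text{and}\qquad
    V(t)=\sum_{k=1}^q\sum_{j\in I_k}\E_t[D_jF_k].
\end{equation*}
\medskip

\textbf{Part 2} (Bounding $U$).
Item (1) of Lemma \ref{lem:cocycle} gives $|F-F_k|\leq\Delta$.
Using \eqref{eq:parts} and then the Cauchy--Schwarz inequality twice, we obtain
\begin{multline}\label{eq:U}
    |U(t)|=\frac1{v_t}\Bigl|\sum_{k=1}^q\E_t\Bigl[(F-F_k)\sum_{j\in I_k}(\omega_j-t)\Bigr]\Bigr|\\
    \leq\frac{\Delta}{v_t}\sum_{k=1}^q\sqrt{|I_k|\,v_t}
    \leq\frac{\Delta\sqrt{nq}}{\sqrt{v_t}}.
\end{multline}
\medskip

\textbf{Part 3} (Bounding $V$).
Let $j\in I_k$.
Since the automorphisms $h_i$ commute, changing $\omega_j$ from $0$ to $1$ replaces $\xi_\omega$ by $h_j\xi_\omega$.
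Therefore
\begin{equation*}
    D_jF_k(\omega)=
    \begin{cases}
        \gamma_j^+(\xi_\omega)&\text{if $\omega_j=0$,}\\
        -\gamma_j^-(\xi_\omega)&\text{if $\omega_j=1$.}
    \end{cases}
\end{equation*}
As $D_jF_k$ does not depend on $\omega_j$, its mean can be computed by conditioning on either value of $\omega_j$:
\begin{equation*}
    \E_t[D_jF_k]=\E_t\Bigl[\frac{1-\omega_j}{1-t}\,\gamma_j^+(\xi_\omega)\Bigr]
    =-\E_t\Bigl[\frac{\omega_j}{t}\,\gamma_j^-(\xi_\omega)\Bigr].
\end{equation*}
Adding these two expressions and summing over $j$ yields
\begin{equation}\label{eq:forward_backward}
    2V(t)=\E_t\Bigl[\sum_{j=1}^n\bigl(\gamma_j^+(\xi_\omega)-\gamma_j^-(\xi_\omega)\bigr)\Bigr]
    -\E_t\Bigl[\sum_{j=1}^n w_j(\omega)(\omega_j-t)\Bigr],
\end{equation}
where $w_j(\omega)=\gamma_j^+(\xi_\omega)/(1-t)+\gamma_j^-(\xi_\omega)/t$.
The first term in \eqref{eq:forward_backward} has absolute value at most $4\beta\Lambda$ by \eqref{eq:balanced}.
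For the second one, observe that $|w_j(\omega)|\leq\beta/v_t$ and that, by \eqref{eq:few}, the vector $(w_j(\omega))_j$ takes at most $m$ values as $\omega$ varies.
So Lemma \ref{lem:maximal} bounds its absolute value by $2\beta\Lambda/\sqrt{v_t}$.
We conclude that
\begin{equation}\label{eq:V}
    |V(t)|\leq2\beta\Lambda+\frac{\beta\Lambda}{\sqrt{v_t}}.
\end{equation}

Putting \eqref{eq:U} and \eqref{eq:V} in \eqref{eq:split}, we get
\begin{equation*}
    |c(h_1\cdots h_n,\xi)|\leq(2+\pi)\beta\Lambda+\pi\Delta\sqrt{nq}.
\end{equation*}
The signs were chosen before $\xi$, and $\Lambda^2\leq(\kappa+1)n(\beta+\Delta)$.
The proposition now follows from Item (1) of Lemma \ref{lem:cocycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:range}]
We may assume that $\beta$ is an integer.
If $\beta=0$, the product has range $0$.
Otherwise, we use Proposition \ref{prop:two_scales} with $q=1$, $u_1$ the identity and $\Delta=0$.
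\end{proof}

\section{The rank of an abelian group of automorphisms}\label{sec:rank}

In this section we prove Theorem \ref{theo:rank}.
Counting local rules gives only a doubly exponential bound in $R$.
To do better, we find linear relations among the local rules and turn them into a multiplicative relation among the automorphisms.
For elements of infinite order, this relies on the following dilation argument, which is due to Kari and Szabados \cite{KS}.

Let $\Gamma$ be an abelian subgroup of $\Aut(X)$.
The group algebra $\CC[\Gamma]$ acts on functions $f\colon X\to\CC$ through $g\cdot f=f\circ g$.
For $\sigma\in\cA$, let $f_\sigma$ be the indicator function of $\{x\in X:x_0=\sigma\}$, and consider the ideal
\begin{equation*}
    \mathcal I=\{\theta\in\CC[\Gamma]:\theta\cdot f_\sigma=0\text{ for all }\sigma\in\cA\}.
\end{equation*}

\begin{lemma}\label{lem:dilation}
Let $a_1,\dots,a_N\in\Gamma$ and let $\lambda_1,\dots,\lambda_N$ and $s$ be integers such that $\sum_j|\lambda_j|\leq s$ and $\sum_j\lambda_ja_j\in\mathcal I$.
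Then $\sum_j\lambda_ja_j^{k}\in\mathcal I$ for every $k\geq1$ that is coprime to $s!$.
\end{lemma}
\begin{proof}
Write $\theta_k=\sum_j\lambda_ja_j^k$.
It is enough to show that $\theta_k\in\mathcal I$ implies $\theta_{k\ell}\in\mathcal I$ for every prime $\ell>s$.
Since $\Gamma$ is abelian, $\theta_k^\ell-\theta_{k\ell}$ belongs to $\ell\,\Z[\Gamma]$.
As $\theta_k^\ell\cdot f_\sigma=0$, the function $\theta_{k\ell}\cdot f_\sigma$ takes values in $\ell\Z$.
Its absolute value is at most $s<\ell$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rank}]
Let $\Gamma$ be the group generated by $a_1,\dots,a_N$, and let $\Omega$ be the set of homomorphisms $\chi\colon\Gamma\to\CC^\times$ whose linear extension to $\CC[\Gamma]$ vanishes on $\mathcal I$.
Let $V\subseteq\CC^N$ be the span of the vectors
\begin{equation*}
    \bigl(f_\sigma(a_j(x))\bigr)_{1\leq j\leq N}
    \quad\text{and}\quad
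    \bigl(f_\sigma(a_j^{-1}(x))\bigr)_{1\leq j\leq N},
    \qquad\sigma\in\cA,\ x\in X.
\end{equation*}
These vectors depend only on $\sigma$ and $x_{[-R,R]}$, so $\dim V\leq2|\cA|^{2R+2}$.
Summing over $\sigma$, we see that $V$ contains $(1,\dots,1)$.
Let $W$ be the span of the coordinatewise products of $e$ vectors of $V$.
Then $W$ also contains the products of fewer than $e$ such vectors, and $\dim W\leq(\dim V)^e$.
It is therefore enough to prove that $W=\CC^N$.

We take orthogonal complements with respect to the bilinear form $\sum_j\lambda_jv_j$.
Both $V$ and $W$ are spanned by integer vectors, so the same is true of $V^\perp$ and $W^\perp$.
By the definition of $V$,
\begin{equation}\label{eq:relations}
    \sum_j\lambda_ja_j\in\mathcal I
    \quad\text{and}\quad
    \sum_j\lambda_ja_j^{-1}\in\mathcal I
    \qquad\text{for every $\lambda\in V^\perp$.}
\end{equation}
\medskip

\textbf{Claim.}
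There is an integer $K\geq1$, equal to $1$ when the $a_j$ have order $p$, such that for all $\chi\in\Omega$ and $z\in\CC^\times$ the indicator vector of the set
\begin{equation*}
    J(\chi,z)=\{j:\chi(a_j)^K=z\}
\end{equation*}
belongs to $W$.
\medskip

Suppose first that the $a_j$ have order $p$.
By \eqref{eq:relations}, the vector $(\chi(a_j))_j$ is orthogonal to $V^\perp$, so it lies in $V$.
Its coordinates take at most $p$ values.
By Lagrange interpolation, the indicator vector of $J(\chi,z)$ is obtained by applying to each coordinate one polynomial of degree at most $p-1$.
Hence it lies in $W$.

Suppose now that the $a_j$ have infinite order.
We fix a basis of $V^\perp$ formed by integer vectors, an integer $s\geq1$ bounding their $\ell^1$-norms, and we set $K=s!$.
Let $\lambda$ be a vector of this basis.
By \eqref{eq:relations} and Lemma \ref{lem:dilation} with $k=1+iK$,
\begin{equation*}
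    \sum_{z}z^i\sum_{j\in J(\chi,z)}\lambda_j\chi(a_j)=\sum_j\lambda_j\chi(a_j)^{1+iK}=0
    \qquad\text{for all $i\geq0$.}
\end{equation*}
As Vandermonde matrices are invertible, each inner sum is zero.
Thus the vector that equals $\chi(a_j)$ for $j\in J(\chi,z)$ and $0$ elsewhere lies in $V$.
The same argument, applied to the $a_j^{-1}$, shows that the vector that equals $\chi(a_j)^{-1}$ for $j\in J(\chi,z)$ and $0$ elsewhere lies in $V$.
The product of these two vectors is the indicator vector of $J(\chi,z)$, and the claim is proved.
\medskip

Assume that $W\neq\CC^N$.
Then $W^\perp$ contains an integer vector $\mu$ whose coordinates have greatest common divisor $1$.
Since the $a_j$ are independent, in both cases
\begin{equation}\label{eq:nontrivial}
    g=a_1^{K\mu_1}\cdots a_N^{K\mu_N}\quad\text{is not the identity.}
\end{equation}
By the claim, the sum of the $\mu_j$ over each set $J(\chi,z)$ is zero, so $\chi(g)=1$ for every $\chi\in\Omega$.
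The Nullstellensatz, applied to the finitely generated commutative algebra $\CC[\Gamma]$, gives $k\geq1$ with $(g-1)^k\in\mathcal I$.
This says that, for all $x$ and $\sigma$, the sequence $i\mapsto f_\sigma(g^i(x))$ is a polynomial in $i$.
Being bounded, it is constant.
Therefore $g(x)_0=x_0$ for all $x\in X$, and $g$ is the identity because it commutes with $T$.
This contradicts \eqref{eq:nontrivial}.
\end{proof}

\begin{corollary}\label{cor:exponential}
Let $A$ be a non-trivial group and suppose that $A\wr H\leq\Aut(X)$.
Then there is a constant $C'$ such that $\nu_H(R)\leq\exp(C'R)$ for all integers $R\geq1$.
\end{corollary}
\begin{proof}
Take $a\in A$ of infinite or prime order.
The automorphisms $hah^{-1}$, with $h\in H$ and $\|h\|\leq R$, are independent, have the same order as $a$, and have range at most $2R+\|a\|$.
So Theorem \ref{theo:rank} applies.
\end{proof}

\section{Embedding iterated wreath products}\label{sec:wreath}

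We now prove Theorems \ref{theo:main} and \ref{theo:iff} and derive some consequences.
After that, in Subsection \ref{subsec:examples}, we give examples that illustrate the role of the hypotheses.

The remaining step is to show that the conclusion of Corollary \ref{cor:exponential} fails for $H=B\wr G$.
The argument works in a slightly more general setting.
If $M$ is an abelian normal subgroup of $H$, $b\in M$ and $g=hM\in H/M$, then the conjugate $b_g=hbh^{-1}$ depends only on $g$.

\begin{proposition}\label{prop:superexponential}
Let $H\leq\Aut(X)$ be finitely generated, and let $M$ be an abelian normal subgroup of $H$ such that $G=H/M$ is not virtually cyclic.
Assume that there is $b\in M$ for which the family $(b_g)_{g\in G}$ is independent.
Then
\begin{equation*}
    \limsup_{R\to\infty}\frac{\log\nu_H(R)}{R}=+\infty.
\end{equation*}
\end{proposition}
\begin{proof}
We fix a finite symmetric generating set $\Sigma$ of $H$ containing $b$, and an integer $L\geq1$ that bounds the range of its elements.
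Let $d$ be the distance in the Cayley graph of $G$ whose edges are given by right multiplication by the image of $\Sigma$.
Given an integer $s\geq1$, we set $D=s^3$ and $r=s^4$.
\medskip

\textbf{Part 1} (Dividing a ball into blocks).
Let $\{v_1,\dots,v_q\}$ be a maximal subset of the ball of radius $r$ around the identity whose points are at mutual distance greater than $2D$.
Let $Y$ be the set of points of $G$ at distance at most $2D$ from $\{v_1,\dots,v_q\}$, and let $N=|Y|$.
By maximality, $Y$ contains the ball of radius $r$.

Join each point of $Y\setminus\{v_1,\dots,v_q\}$ to one neighbor that is closer to $\{v_1,\dots,v_q\}$.
This divides $Y$ into trees $Y_1,\dots,Y_q$, where $v_k\in Y_k$, and $v_k$ is a point of $\{v_1,\dots,v_q\}$ nearest to each point of $Y_k$.
In particular, $Y_k$ is contained in the ball of radius $2D$ around $v_k$.
It also contains the ball of radius $D$ around $v_k$, since the points of that ball are at distance greater than $D$ from every other $v_i$.
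Hence, by Lemma \ref{lem:growth},
\begin{equation}\label{eq:sizes}
    N\geq r^2/2\qquad\text{and}\qquad q\leq2N/D^2.
\end{equation}

A depth-first traversal of $Y_k$ is a path with fewer than $2|Y_k|$ vertices, counted with repetition, that visits all of $Y_k$.
We cut it into at most $2|Y_k|/D+1$ subpaths of at most $D$ vertices each, and we assign every point of $Y_k$ to one subpath that visits it.
Doing this for all $k$, we obtain a partition of $Y$ into blocks $J_1,\dots,J_n$, with
\begin{equation}\label{eq:blocks}
    n\leq2N/D+q\leq4N/D.
\end{equation}
Let $I_k$ be the set of indices $j$ such that $J_j\subseteq Y_k$.
For $j\in I_k$, the block $J_j$ has at most $D$ points, and all of them are visited by a path of length at most $3D$ that starts at $v_k$.
\medskip

\textbf{Part 2} (Finding many elements of small range).
We choose $u_k\in H$ of word length at most $r$ with image $v_k$ in $G$, so that $\|u_k\|\leq Lr$.
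Let $S$ be any subset of $Y$ and define
\begin{equation*}
    h_j=\prod_{g\in S\cap J_j}b_g,\qquad1\leq j\leq n.
\end{equation*}
These elements lie in $M$, so they commute.
Let $j\in I_k$, and let $\sigma_1,\dots,\sigma_\ell\in\Sigma$, with $\ell\leq3D$, label a path from $v_k$ that visits all of $J_j$.
If this path is at $g$ after $i$ steps, then $u_k^{-1}b_gu_k=(\sigma_1\cdots\sigma_i)b(\sigma_1\cdots\sigma_i)^{-1}$.
Consequently,
\begin{equation*}
    u_k^{-1}h_ju_k=b^{e_0}\sigma_1b^{e_1}\cdots\sigma_\ell b^{e_\ell}(\sigma_1\cdots\sigma_\ell)^{-1},
\end{equation*}
where $e_i\in\{0,1\}$ and at most $D$ of the $e_i$ are equal to $1$.
This word has length at most $7D$, and so $\|u_k^{-1}h_ju_k\|\leq7LD$.

We apply Proposition \ref{prop:two_scales} with $\beta=7LD$ and $\Delta=Lr$, and we call $h_S=h_1^{\varepsilon_1}\cdots h_n^{\varepsilon_n}$ the resulting element of $H$.
Using $D\leq r$, \eqref{eq:sizes} and \eqref{eq:blocks}, we find constants $C_1$ and $C_2$, independent of $s$ and $S$, such that
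\begin{equation*}
    \|h_S\|\leq C_1\Bigl(\sqrt{NDr}+\frac{rN}{D^{3/2}}\Bigr)
    \leq C_1N\Bigl(\sqrt{\frac{2D}{r}}+\frac{r}{D^{3/2}}\Bigr)
    \leq\frac{C_2N}{\sqrt s}.
\end{equation*}
Now, $h_S$ is a product of the elements $b_g^{\pm1}$, one for each $g\in S$.
As the family $(b_g)_{g\in G}$ is independent, different sets $S$ give different elements $h_S$.
Therefore $\nu_H(R_s)\geq2^N$ for $R_s=\lceil C_2N/\sqrt s\rceil$.
Since $N\geq s^8/2$, both $R_s$ and $N/R_s$ tend to infinity with $s$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $A\wr(B\wr G)\leq\Aut(X)$.
Passing to a subgroup, we may assume that $B$ is generated by one non-trivial element $b$.
Then $H=B\wr G$ satisfies the hypotheses of Proposition \ref{prop:superexponential}, with $M=\bigoplus_GB$.
The conclusion of that proposition contradicts Corollary \ref{cor:exponential}.
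\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:iff}]
Item (1) implies Item (2), and Item (2) implies Item (3) by Theorem \ref{theo:main}.
Assume that $G$ is virtually cyclic and write $\Gamma=A\wr(B\wr G)$.
If $G$ is finite, then $\Gamma$ has a finitely generated abelian subgroup of finite index.
If $G$ has a subgroup isomorphic to $\Z$ of index $k$, then $\Gamma$ has a subgroup of index $k$ isomorphic to $A^k\wr(B^k\wr\Z)$.
In both cases, by Theorem \ref{theo:salo}, a subgroup $\Gamma_0$ of some finite index $i$ in $\Gamma$ acts faithfully by automorphisms on a full shift $\cA^\Z$ with $|\cA|\geq2$.
The action of $\Gamma$ on the cosets of $\Gamma_0$ gives the usual embedding of $\Gamma$ in $\Gamma_0^i\rtimes\Sym(i)$.
The latter group acts faithfully by automorphisms on the full shift $(\cA^\Z)^i$, with $\Sym(i)$ permuting the factors.
This proves Item (1).
\end{proof}

\begin{corollary}\label{cor:height}
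Let $A_1,\dots,A_k$ be non-trivial finitely generated groups, with $k\geq4$ and $A_k$ infinite.
Then the group \eqref{eq:iterated} does not embed in $\Aut(X)$ for any subshift $X$.
\end{corollary}
\begin{proof}
The group $G=A_3\wr(\cdots\wr A_k)$ is finitely generated.
It contains an infinite direct sum of copies of $A_3$, which is not finitely generated, so $G$ is not virtually cyclic.
Hence Theorem \ref{theo:main} applies.
\end{proof}

\begin{corollary}\label{cor:stabilized}
Under the hypotheses of Theorem \ref{theo:main}, the group $A\wr(B\wr G)$ does not embed in $\StabAut(X)$ for any subshift $X$.
\end{corollary}
\begin{proof}
We may assume that $A$ and $B$ are cyclic, so that $A\wr(B\wr G)$ is finitely generated.
A copy of it in $\StabAut(X)$ would commute with a single power $T^n$.
This contradicts Theorem \ref{theo:main}, as $(X,T^n)$ is conjugate to a subshift over the alphabet $\cA^n$.
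\end{proof}

\begin{corollary}\label{cor:free_solvable}
Let $H$ be a free solvable group of finite rank $k\geq2$ and derived length at least $2$, and let $A$ be a non-trivial group.
Then $A\wr H$ does not embed in $\Aut(X)$ for any subshift $X$.
\end{corollary}
\begin{proof}
Let $M$ be the last non-trivial term of the derived series of $H$.
The group $G=H/M$ maps onto $\Z^2$, so it is not virtually cyclic.
By the Magnus embedding \cite{Magnus}, $M$ is a submodule of $\Z[G]^k$.
The derived series of $G$ has torsion-free abelian factors, so $\Z[G]$ has no zero divisors \cite{Higman}.
It follows that $(b_g)_{g\in G}$ is independent for every non-trivial $b\in M$.
We conclude by Proposition \ref{prop:superexponential} and Corollary \ref{cor:exponential}.
\end{proof}

\subsection{The role of the hypotheses}\label{subsec:examples}

In the following examples, $x$, $y$ and $z$ denote points of $(\Z_2)^\Z$, which are added and multiplied coordinatewise.

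\subsubsection{Example 1}
The signs in Theorem \ref{theo:range} are necessary, as one sees by taking $h_j=T$ for all $j$ on a non-trivial full shift.
Commutativity is necessary too.
The involutions $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(Ty,T^{-1}x)$ have range at most $1$, and alternating them $2n$ times gives $(x,y)\mapsto(T^nx,T^{-n}y)$, which has range $n$.

\subsubsection{Example 2}
The bound in Theorem \ref{theo:rank} has to be exponential in $R$.
For each binary word $w$ of length $2R+1$, consider the automorphism of pairs $(x,y)$ that adds $1$ to $y_i$ whenever $x_{[i-R,i+R]}=w$.
These are $2^{2R+1}$ independent involutions of range $R$.

\subsubsection{Example 3}
The maps $(x,y)\mapsto(T^kx,\,y+\sum_{i\in S}T^ix)$, with $k\in\Z$ and $S\subseteq\Z$ finite, form a group $H\cong\Z_2\wr\Z$ with $\nu_H(R)\leq(2R+1)2^{2R+1}$.
So Proposition \ref{prop:superexponential} fails for $G=\Z$.
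In contrast, the maps
\begin{equation*}
    (x,y,z)\mapsto\Bigl(T^kx,\ T^\ell y,\ z+\sum_{(i,j)\in S}T^ix\cdot T^jy\Bigr),
\end{equation*}
with $k,\ell\in\Z$ and $S\subseteq\Z^2$ finite, form a group $H\cong\Z_2\wr\Z^2$ with $\nu_H(R)\geq2^{(2R+1)^2}$.
Thus $\Z_2\wr\Z^2$ does act faithfully, and Proposition \ref{prop:superexponential} says that no other choice of faithful action makes $\nu_H$ exponentially bounded.

\begin{remark}\label{rem:open}
Consider the groups \eqref{eq:iterated} with non-trivial finitely generated abelian factors and $A_k$ infinite.
By Theorem \ref{theo:salo} and the finite index argument in the proof of Theorem \ref{theo:iff}, they embed in the automorphism group of a full shift if $k\leq2$, or if $k=3$, $A_3$ has rank one and $A_2$ is finite.
By Theorem \ref{theo:main} and Corollary \ref{cor:height}, they embed in the automorphism group of no subshift if $k\geq4$, or if $k=3$ and $A_3$ has rank at least two.
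We do not settle the remaining case, in which $k=3$, $A_3$ has rank one and $A_2$ is infinite.
Nor do we decide whether free solvable groups of derived length at least three embed, although Corollary \ref{cor:free_solvable} excludes the wreath products that contain them through the Magnus embedding.
Finally, the proof of Lemma \ref{lem:cocycle} uses that spheres in $\Z$ have at most two points, and we make no claim about $\Z^d$-subshifts with $d\geq2$.
\end{remark}

\end{document}
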